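\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ox}{\otimes}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Cas}{\mathsf{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}

\title{Constant curvature and a sphere theorem\\ for noncommutative surfaces}
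\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3pc}

\begin{abstract}
We prove that a noncommutative Riemann surface with trivial centre has constant curvature, and that its Levi-Civita connection generates an action of a quantised enveloping algebra on its frame bundle. No symmetry is assumed: the parameter $q$ is read off from the braiding. We classify the closed surfaces of constant positive curvature in terms of ergodic actions of $SO_q(3)$, and deduce a sphere theorem. Among closed surfaces with trivial centre and $q<1$, the Podle\'s sphere is the only one with a classical point, the only one of spectral dimension zero and, when $0.923\le q<1$, the only polynomial one.
\end{abstract}

\tableofcontents

\parskip=6pt
\parindent=0pt

\section{Introduction}

Mesland and Rennie \cite{MR} have computed the Levi-Civita connection, the curvature and a Weitzenb\"ock formula for the Podle\'s sphere $S^2_q$, as a test of their approach \cite{MRLC,MRC} to the Riemannian geometry of spectral triples. Two features of the example stand out. The algebra has trivial centre, and the braiding of the connection does not square to the identity. Like other treatments of $S^2_q$ \cite{BMBook,DS,Maj,Pod} and of quantum flag manifolds \cite{BGKO,Mat}, the computation starts from a quantum group. This leaves open how much of the outcome is due to the symmetry, and which other curved spaces the theory admits. We address both questions in dimension two, without assuming any symmetry.

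By a \emph{surface} we mean a $*$-algebra $B$ with a K\"ahler structure of complex dimension one (Definition \ref{def:surface}). Its one-forms split as $L\oplus L^*$ for an invertible bimodule $L$, and it has a central volume form $\nu$. The \emph{frame algebra} $\bigoplus_{n\in\Z}L^{\ox n}$ plays the role of the functions on the frame bundle. Our first result says that the curvature tensor found in \cite{MR} is universal.

\begin{introthm}\label{thm:A}
The one-forms of a surface with trivial centre carry a unique Hermitian torsion-free connection preserving $L$ and $L^*$. There are numbers $q>0$ and $\kappa\in\R$ such that it is a bimodule connection whose braiding acts by $q^{-2}$ on $L\ox_BL$, and whose curvature is
\[
R=i\kappa[2]_q\,\nu\ox\begin{pmatrix}q^{-2}&0\\0&-q^2\end{pmatrix}.
\]
The covariant derivatives make the frame algebra a module $*$-algebra over $U_q(\mathfrak{su}_2)$, $U_q(\mathfrak e_2)$ or $U_q(\mathfrak{su}_{1,1})$, according as $\kappa$ is positive, zero or negative.
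\end{introthm}

The centre enters only by forcing two central elements to be scalars, and we call any surface for which they are scalars a \emph{space form}. Reversing the orientation inverts $q$, so we take $q\le1$. For the global theory we ask that the surface be \emph{closed}, which is a list of standard analytic properties of the Laplacian of a compact connected manifold (Definition \ref{def:closed}).

\begin{introthm}\label{thm:B}
Up to scale and the choice of a dense subalgebra, the closed space forms with $\kappa>0$ correspond bijectively to the ergodic actions of $SO_q(3)$ in which the maximal torus acts freely. Each is determined by a finite weighted bipartite graph with a base vertex, and its Laplace eigenvalues are among the numbers $\kappa[l]_q[l+1]_q$. If the centre is trivial then $q\neq1$.
\end{introthm}

So for a closed surface with trivial centre, positive curvature forces a non-involutive braiding. The list in Theorem \ref{thm:B} contains more than Podle\'s spheres: for instance it contains boundaries of free orthogonal quantum groups (Example \ref{ex:free}). Our main result singles out $S^2_q$, and gives a converse to the last statement. A closed surface is \emph{polynomial} if its algebra is spanned by eigenfunctions of the Laplacian, as is the algebra used in \cite{MR}. A \emph{classical point} is a character of the frame $C^*$-algebra.

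\begin{introthm}\label{thm:C}
Let $B$ be a closed space form with $q<1$. Then $\kappa\ne0$, and $\kappa>0$ if $B$ is polynomial. Moreover $B$ is the Podle\'s sphere, with its standard calculus and metric up to scale, as soon as one of the following holds:
\begin{enumerate}
\item[(a)] $B$ has a classical point;
\item[(b)] $B$ has spectral dimension zero;
\item[(c)] $B$ is polynomial or has $\kappa>0$, and $q^{-2}$ is less than Lehmer's number $1.17628\ldots$.
\end{enumerate}
\end{introthm}

Here the conclusion means that $B$ lies between the polynomial and the smooth algebra of $S^2_q$. Podle\'s \cite{Pod} characterised his spheres by their symmetry. We know of no earlier characterisation of $S^2_q$ by its Riemannian structure alone.

The closest earlier work is that of Hawkins \cite{Haw}, who showed at the Poisson level that a metric and a calculus severely restrict the deformations of a manifold. Our surfaces need not be deformations of anything. Beggs and Majid \cite{BM14} observed in examples that centrality of the metric can force curvature. The connection in Theorem \ref{thm:A} is a sum of Chern connections, as in \cite{BM17,BGKO}. \'Ca\'ci\'c \cite{Cac} showed that a line bimodule with connection determines a deformation parameter for the calculus on its circle bundle. Once the quantum symmetry has been produced, we rely on the description of ergodic actions by De Commer and Yamashita \cite{DCY1,DCY2}, who also noticed the role of graphs of small norm for $q$ near $1$. In non-positive curvature we follow ladders of sections to infinite weight, an idea taken from the microlocal lift on hyperbolic surfaces \cite{Zel}.

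Three things are left open. We do not classify the closed space forms with $q=1$ and $\kappa\le0$, which include the noncommutative tori. We do not exclude non-polynomial closed space forms with $q<1$ and $\kappa<0$. Finally, we do not determine which finite graphs give free torus actions.

\section{Background}

We write $[x]=[x]_q=(q^{-x}-q^x)/(q^{-1}-q)$, with $[x]_1=x$.

\subsection{Noncommutative surfaces}

Let $B$ be a unital dense $*$-subalgebra of a $C^*$-algebra $\bar B$. Let $B\oplus\Omega^1\oplus\Omega^2$ be a differential graded algebra with an involution that commutes with $\dee$ and satisfies $(\omega\wedge\rho)^*=-\rho^*\wedge\omega^*$ on one-forms. We do not need $\Omega^1$ to be generated by exact forms.

\begin{defn}\label{def:surface}
These data define a \emph{surface} if the following hold.
\begin{enumerate}
\item[(S1)] $\Omega^1=L\oplus L^*$ for a sub-bimodule $L$ with $L\wedge L=0$, where $L^*=\{\xi^*:\xi\in L\}$.
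\item[(S2)] $\Omega^2$ is freely generated by a given central element $\nu=\nu^*$, and the wedge product gives isomorphisms $L\ox_BL^*\cong\Omega^2\cong L^*\ox_BL$.
\item[(S3)] If $\xi\in L$ and $b\in B$ is positive in $\bar B$, then the coefficients of $\nu$ in $i\,\xi b\wedge\xi^*$ and in $-i\,\xi^*\wedge b\xi$ are positive in $\bar B$.
\end{enumerate}
\end{defn}

This is the one-dimensional case of the complex and K\"ahler structures of \cite{BS,OB}, with a factorisable calculus. For an oriented Riemannian surface, $L$ is the module of $(1,0)$-forms and $\nu$ is the area form. Write $\dee b=\partial b+\bar\partial b$ with $\partial b\in L$ and $\bar\partial b\in L^*$. The \emph{Laplacian} $\Delta:B\to B$ is defined by $\dee\bar\partial b=i(\Delta b)\nu$.

\begin{defn}\label{def:closed}
A surface is \emph{closed} if the following hold.
\begin{enumerate}
\item[(C1)] There is a faithful state $h$ on $\bar B$ with $h(b)=0$ whenever $b\nu$ is exact. We put $\langle a,b\rangle=h(a^*b)$ and $\|b\|_2=\langle b,b\rangle^{1/2}$.
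\item[(C2)] $L^2(B)$ has an orthonormal basis $1=\phi_0,\phi_1,\phi_2,\ldots\in B$ of eigenfunctions of $\Delta$, with eigenvalues $0=\mu_0<\mu_1\le\mu_2\le\cdots\to\infty$.
\item[(C3)] There are $C$ and $s\in\mathbb N$ with $\|b\|\le C\|(1+\Delta)^sb\|_2$ for all $b\in B$.
\end{enumerate}
\end{defn}

Connectedness is included in (C2). Let $B_{\le t}$ be the span of the eigenfunctions with eigenvalue at most $t$, and $\NN(t)=\dim B_{\le t}$. The \emph{spectral dimension} is the infimum of all $p>0$ with $\NN(t)=O(t^{p/2})$.

\subsection{Ergodic actions of quantum $SU(2)$}\label{sec:ergodic}

Let $0<q\le1$. We use the conventions of \cite{MR}, so $U_q(\mathfrak{su}_2)$ has generators $E,F,K$, and $K$ acts by $q^n$ on vectors of weight $n\in\frac12\Z$. The irreducible module of spin $l$ is $V_l$. An action of $SO_q(3)$ is an action of $SU_q(2)$ in which only integer spins occur.

An action on a unital $C^*$-algebra $A$ is \emph{ergodic} if its only fixed points are scalars. It then has a unique invariant state, which is faithful, and each $V_l$ has finite multiplicity $m_l$ \cite{Boca}. The sum $A^\fin$ of the isotypic components is a dense $*$-subalgebra. Let $A_n$ be the subspace of weight $n$. For an action of $SO_q(3)$, the maximal torus acts \emph{freely} if $A_1A_{-1}$ and $A_{-1}A_1$ both span dense subspaces of $A_0$.

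The \emph{graph} $\Gamma$ of an ergodic action has as vertices the classes of irreducible summands of the equivariant left $A^\fin$-modules $A^\fin\ox V_l$. The number of edges from $X$ to $Y$ is the multiplicity of $Y$ in $X\ox V_{1/2}$, and the base vertex is $A^\fin$.

\begin{thm}[\cite{DCY1,DCY2}]\label{thm:DCY}
The graph $\Gamma$ is connected and locally finite. Its oriented edges carry canonical weights $w(e)>0$ and admit a reversal $e\mapsto\bar e$ such that
\begin{equation}\label{eq:fair}
w(\bar e)=w(e)^{-1},\qquad \sum_{e\text{ leaving }X}w(e)=[2]\quad\text{for every vertex }X.
\end{equation}
The weighted graph with its base vertex determines the action up to isomorphism.
\end{thm}

By Frobenius reciprocity, the number of walks of length $k$ from the base vertex to $X$ is $\dim\Hom(V_{1/2}^{\ox k},X)$, where we take maps of $U_q(\mathfrak{su}_2)$-modules. In particular the graph of an action of $SO_q(3)$ is bipartite.

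\section{The Levi-Civita connection and curvature of a surface}

\subsection{The modulus and the frame algebra}

For $\xi\in L$ and $\eta\in L^*$ write $i\xi\wedge\eta=\ell(\xi,\eta)\nu$ and $-i\eta\wedge\xi=r(\eta,\xi)\nu$. By (S2) the bimodule $L$ is invertible, so its bimodule endomorphisms are left multiplications by central elements of $B$. Both $\ell\ox1$ and $1\ox r$ are isomorphisms $L\ox_BL^*\ox_BL\to L$. Hence there is an invertible central element $Q\in B$ with
\[
\xi\,r(\eta,\zeta)=Q\,\ell(\xi,\eta)\,\zeta,\qquad \xi,\zeta\in L,\ \eta\in L^*.
\]
Suppose that $Q$ is a scalar. For $\xi\ne0$ we have $r(\xi^*,\xi)\neq0$, by the Cauchy--Schwarz inequality and non-degeneracy of $r$. Since $r(\xi^*,\xi)^2=Q\,r(\xi^*,\ell(\xi,\xi^*)\xi)$, condition (S3) gives $Q>0$.

\begin{defn}
A surface has \emph{modulus} $q>0$ if $Q=q^2$.
\end{defn}

From now on the surface has modulus $q$. Define products $\xi\eta,\eta\xi\in B$ by
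\begin{equation}\label{eq:wedge}
\xi\wedge\eta=-iq^{-1}\,\xi\eta\,\nu,\qquad \eta\wedge\xi=iq\,\eta\xi\,\nu,\qquad \xi\in L,\ \eta\in L^*.
\end{equation}
Then $(\xi\eta)\zeta=\xi(\eta\zeta)$, and taking adjoints gives the other associativity law. So we obtain a graded $*$-algebra, the \emph{frame algebra}
\[
P=\bigoplus_{n\in\Z}P_n,\qquad P_0=B,\quad P_n=L^{\ox_Bn},\quad P_{-n}=(L^*)^{\ox_Bn}\quad(n>0).
\]
It is strongly graded, meaning that $P_m\ox_BP_n\cong P_{m+n}$ for all $m,n$. By (S3), $L$ completes to an imprimitivity bimodule over $\bar B$. Thus $P$ is dense in the crossed product $C^*$-algebra $\bar P$ of \cite{AEE}, which has a faithful conditional expectation onto $\bar B$. Let $K$ be the automorphism of $P$ that acts by $q^n$ on $P_n$.

\begin{prop}\label{prop:EF}
There are unique linear maps $E,F:P\to P$, of degrees $1$ and $-1$, with
\begin{equation}\label{eq:Leibniz}
E(ac)=E(a)K(c)+K^{-1}(a)E(c),\qquad F(ac)=F(a)K(c)+K^{-1}(a)F(c),
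\end{equation}
such that for $b\in B$, $\xi\in L$ and $\eta\in L^*$
\begin{equation}\label{eq:d}
\dee b=q^{-1/2}Eb-q^{1/2}Fb,\qquad \dee\xi=-iq^{1/2}(F\xi)\nu,\qquad \dee\eta=-iq^{-1/2}(E\eta)\nu .
\end{equation}
They satisfy $E(a^*)=-q(Fa)^*$ on $P$, and $EF=FE=\Delta$ on $B$.
\end{prop}

\begin{proof}
Equation \eqref{eq:d} defines $E$ on $P_0$ and $P_{-1}$. By \eqref{eq:wedge}, the Leibniz rule for $\dee$ says that $E$ is a derivation on $B$, and that
\[
E(b\eta)=q^{-1}E(b)\eta+bE(\eta),\qquad E(\eta b)=E(\eta)b+q\,\eta E(b).
\]
These are the conditions for $a\mapsto\big(\begin{smallmatrix}K^{-1}a&Ea\\0&Ka\end{smallmatrix}\big)$ to extend to a homomorphism from the tensor algebra $P_{\le0}=\bigoplus_{n\le0}P_n$ to $M_2(P)$. So $E$ extends uniquely to $P_{\le0}$ subject to \eqref{eq:Leibniz}.

Now let $a\in P_n$ and $m\ge\max(n,0)$. The map $c\mapsto E(ac)-K^{-1}(a)E(c)$ from $P_{-m}$ to $P_{n+1-m}$ is right $B$-linear. As $P$ is strongly graded, there is a unique $E(a)\in P_{n+1}$ with
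\begin{equation}\label{eq:extend}
E(a)K(c)=E(ac)-K^{-1}(a)E(c),\qquad c\in P_{-m}.
\end{equation}
The Leibniz rule on $P_{\le0}$ and $P_{-m-1}=P_{-m}P_{-1}$ show that $E(a)$ is independent of $m$, and agrees with the earlier definition when $n\le0$. For $c$ of sufficiently negative degree, three applications of \eqref{eq:extend} give
\[
E(aa')K(c)=E(a)K(a'c)+K^{-1}(a)\big(E(a'c)-K^{-1}(a')E(c)\big)=\big(E(a)K(a')+K^{-1}(a)E(a')\big)K(c).
\]
This proves \eqref{eq:Leibniz} for $E$, and \eqref{eq:extend} also proves uniqueness.

Put $F(a)=-q^{-1}E(a^*)^*$. Taking adjoints shows that $F$ satisfies \eqref{eq:Leibniz} and is unique. It satisfies \eqref{eq:d} because $\dee$ commutes with the involution. Finally \eqref{eq:d} gives $\dee\bar\partial b=i(EFb)\nu$ and $\dee\partial b=-i(FEb)\nu$, and $\dee^2=0$.
\end{proof}

\subsection{Existence and uniqueness of the connection}

Multiplication identifies both $\Omega^1\ox_BP_n$ and $P_n\ox_B\Omega^1$ with $P_{n+1}\oplus P_{n-1}$. A left connection $\nabla$ on $P_n$ is \emph{Hermitian} if $\dee(ac^*)=(\nabla a)c^*+a(\nabla c)^*$ for $a,c\in P_n$. A left connection on $\Omega^1$ is \emph{torsion-free} if $\wedge\circ\nabla=\dee$. Define
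\begin{equation}\label{eq:nabla}
\nabla a=q^{-n}\big(q^{-1/2}Ea-q^{1/2}Fa\big),\qquad a\in P_n.
\end{equation}

\begin{prop}\label{prop:LC}
Equation \eqref{eq:nabla} defines a Hermitian bimodule connection on $P_n$. Its braiding $P_n\ox_B\Omega^1\to\Omega^1\ox_BP_n$ is multiplication by $q^{-2n}$. On $\Omega^1=P_1\oplus P_{-1}$ it is the unique Hermitian torsion-free connection preserving the two summands.
\end{prop}

\begin{proof}
By \eqref{eq:Leibniz} we have $\nabla(ba)=(\dee b)a+b\nabla a$ and $\nabla(ab)=(\nabla a)b+q^{-2n}a\,\dee b$. For $a,c\in P_n$,
\[
\partial(ac^*)=q^{-n-1/2}\big(E(a)c^*+aE(c^*)\big)=(q^{-n-1/2}Ea)c^*+a(-q^{-n+1/2}Fc)^*.
\]
This identity and its adjoint say that $\nabla$ is Hermitian. The component of $\nabla\xi$ in $L^*\ox_BL$ is $-q^{-1/2}F\xi$, and the component of $\nabla\eta$ in $L\ox_BL^*$ is $q^{1/2}E\eta$. So \eqref{eq:wedge} and \eqref{eq:d} show that $\nabla$ is torsion-free.

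Let $\theta$ be the difference of two such connections on $L$. The component of $\theta$ in $L^*\ox_BL$ vanishes, as the wedge product is injective there. Then the degree one part of $\theta(a)c^*+a\theta(c)^*=0$ reads $\theta(a)c^*=0$, whence $\theta=0$. The argument for $L^*$ is the same.
\end{proof}

In particular the braiding of $\Omega^1\ox_B\Omega^1$ squares to the identity precisely when $q=1$.

\subsection{The curvature}

\begin{thm}\label{thm:curv}
The curvature $R=(\dee\ox1-1\wedge\nabla)\circ\nabla$ of $P_n$ is $R(a)=iq^{-2n}\nu\ox(EF-FE)a$. On $P_1$ the map $EF-FE$ is left multiplication by a central element $z\in B$. If $z=[2]\kappa$ is a scalar, then $\kappa$ is real and
\begin{equation}\label{eq:comm}
EF-FE=\kappa[2n]\quad\text{on }P_n,\text{ for all }n\in\Z.
\end{equation}
\end{thm}

\begin{proof}
Let $a\in P_n$. By \eqref{eq:wedge}--\eqref{eq:d}, the element $\dee\omega\ox a-\omega\wedge\nabla a$ equals $-iq^{1/2-n}\nu\ox F(\omega a)$ for $\omega\in L$, and $-iq^{-1/2-n}\nu\ox E(\omega a)$ for $\omega\in L^*$. Composing with \eqref{eq:nabla} gives the formula for $R$.

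Put $T=EF-FE$. For $a\in P_n$ and $c\in P_m$, the expansions of $EF(ac)$ and $FE(ac)$ have the same cross terms, namely $q^{m-n+1}F(a)E(c)+q^{m-n-1}E(a)F(c)$. Hence
\begin{equation}\label{eq:T}
T(ac)=q^{2m}T(a)c+q^{-2n}aT(c).
\end{equation}
Since $T$ vanishes on $B$, it is a bimodule endomorphism of $P_1$, and so is given by a central element $z$. Suppose $z=[2]\kappa$ is a scalar. The map acting by $\kappa[2n]$ on $P_n$ also satisfies \eqref{eq:T}, and agrees with $T$ on $P_0\oplus P_1$. By strong grading the two maps agree everywhere. Finally $T(a^*)=-T(a)^*$, so $\kappa$ is real.
\end{proof}

\begin{defn}
A \emph{space form} is a surface for which $Q$ and $z$ are scalars.
\end{defn}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If the centre is trivial then $B$ is a space form. The claims about the connection are Proposition \ref{prop:LC} and Theorem \ref{thm:curv}. After rescaling, \eqref{eq:comm} gives the defining relations of $U_q(\mathfrak{su}_2)$, $U_q(\mathfrak e_2)$ or $U_q(\mathfrak{su}_{1,1})$. Equation \eqref{eq:Leibniz} and $E(a^*)=-q(Fa)^*$ are the axioms of a module $*$-algebra.
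\end{proof}

The calculations above are reversible. A strongly graded dense $*$-subalgebra $P$ of a $C^*$-algebra, with operators satisfying \eqref{eq:Leibniz}, \eqref{eq:comm} and $E(a^*)=-q(Fa)^*$, defines a space form by \eqref{eq:wedge} and \eqref{eq:d}. Replacing $(L,\nu)$ by $(L^*,-\nu)$ inverts $q$ and preserves $\kappa$ and $\Delta$, while rescaling $\nu$ rescales $\kappa$. We assume from now on that $q\le1$.

\begin{example}
For a commutative surface $q=1$ and $z$ is the Gauss curvature, so some hypothesis on the centre is needed. For the Podle\'s sphere we have $P=\OO(SO_q(3))$, $\kappa=1$, and $E,F$ are the operators $\partial_e,\partial_f$ of \cite{MR}. Their one-form $\big(\begin{smallmatrix}0&\rho_+\\\rho_-&0\end{smallmatrix}\big)$ corresponds to $\rho_+-\rho_-$, and our involution is minus their $\dag$. Proposition \ref{prop:LC} then gives the left connection and the braiding of \cite[Section 3.4]{MR}.
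\end{example}

\section{Weitzenb\"ock formula}

For the rest of the paper $B$ is a closed space form. Extend $h$ to a faithful state on $\bar P$ using the conditional expectation. Then $\|ac\|_2\le\|a\|\,\|c\|_2$ for $a,c\in P$.

\begin{lemma}\label{lem:Bochner}
We have $\langle u,Ew\rangle=\langle Fu,w\rangle$ for $u,w\in P$. For $v,w\in P_n$,
\begin{align}
\|Fv\|_2^2&=\|Ev\|_2^2+\kappa[2n]\|v\|_2^2,\label{eq:Weitz}\\
\Delta(v^*w)&=q^{2n}\big(v^*EFw+(FEv)^*w-(Fv)^*Fw-(Ev)^*Ew\big).\label{eq:Bochner}
\end{align}
\end{lemma}

\begin{proof}
For $u\in P_{n+1}$ and $w\in P_n$ we have $E(u^*w)=q^{n+1}(u^*Ew-(Fu)^*w)$. The left side is killed by $h$, by (C1) and \eqref{eq:d}. This gives the first claim, and \eqref{eq:Weitz} then follows from \eqref{eq:comm}. For \eqref{eq:Bochner}, apply the same formula for $E$ to the two terms of $F(v^*w)=q^n(v^*Fw-q^{-1}(Ev)^*w)$.
\end{proof}

For the Podle\'s sphere, \eqref{eq:Weitz} in weights $\pm\frac12$ is the identity behind \cite[Theorem 2]{MR}.

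Let $\Cas$ be the symmetric operator acting on $P_n$ by
\begin{equation}\label{eq:Cas}
\Cas=FE+\kappa[n][n+1]=EF+\kappa[n-1][n].
\end{equation}
It commutes with $E$ and $F$, and equals $\Delta$ on $B$. Let $\phi$ be a unit eigenfunction with eigenvalue $\lambda$, and put $e_n^2=\lambda-\kappa[n][n+1]$. Then $\|E^{n+1}\phi\|_2^2=e_n^2\|E^n\phi\|_2^2$, and similarly for $F$. Normalising the non-zero vectors $E^n\phi$ and $F^n\phi$ gives the \emph{ladder} of $\phi$. It consists of unit vectors $v_n\in P_n$ with
\begin{equation}\label{eq:ladder}
v_0=\phi,\qquad Ev_n=e_nv_{n+1},\qquad Fv_{n+1}=e_nv_n.
\end{equation}
Orthogonal eigenfunctions have orthogonal ladders.

Let $E_n$ and $F_n$ be the closures of $E$ and $F$ on $P_n\subset L^2(P_n)$, and put $\Delta_n=E_n^*E_n$.

\begin{prop}\label{prop:spec}
We have $F_{n+1}^*=E_n$, and each $\Delta_n$ has compact resolvent. The operators $\Delta_n$ and $\Delta_{n+1}+\kappa[2n+2]$ have the same non-zero eigenvalues, with the same multiplicities.
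\end{prop}

\begin{proof}
Lemma \ref{lem:Bochner} gives $E_n\subset F_{n+1}^*$. If $x\in\dom F_1^*$ then $\langle E\phi_j,F_1^*x\rangle=\mu_j\langle\phi_j,x\rangle$. The vectors $\mu_j^{-1/2}E\phi_j$, $j\geq1$, are orthonormal, so $\sum\mu_j|\langle\phi_j,x\rangle|^2<\infty$. Hence $x\in\dom E_0$. By (C2) the inclusion $\dom E_0\to L^2(B)$ is compact.

By \eqref{eq:Leibniz}, left multiplication by $a\in P_m$ maps $\dom E_n$ continuously to $\dom E_{n+m}$, and maps $\dom F_{n+1}^*$ to $\dom F_{n+m+1}^*$. Write $1=\sum a_ic_i$ with $a_i\in P_n$ and $c_i\in P_{-n}$. The formula $x=\sum a_i(c_ix)$ transfers both statements from degree $0$ to degree $n$.

Taking closures of the forms in \eqref{eq:Weitz} gives $F_n^*F_n=\Delta_n+\kappa[2n]$. Therefore $E_nE_n^*=\Delta_{n+1}+\kappa[2n+2]$, which proves the last claim.
\end{proof}

In particular $E_0+F_1$ defines an even spectral triple for $B$ on $L^2(P_0)\oplus L^2(P_1)$.

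\section{Positive curvature}

In this section $\kappa=1$ and $\lambda_l=[l][l+1]$.

\subsection{Integrating the symmetry}

\begin{lemma}\label{lem:ladder}
Every eigenvalue of $\Delta$ is $\lambda_l$ for some integer $l\ge0$. The ladder of a corresponding unit eigenfunction spans a copy of $V_l$, and
\begin{equation}\label{eq:unitary}
\sum_{n=-l}^lq^{-2n}v_n^*v_n=[2l+1].
\end{equation}
In particular $\|v_n\|^2\le q^{2n}[2l+1]$.
\end{lemma}

\begin{proof}
The numbers $e_n^2$ are eventually negative, so positivity of the norms forces $e_l=0$ for some $l\geq0$. Then $e_{-l-1}=0$ too, and the ladder has weights $-l,\ldots,l$. With $G_n=v_n^*v_n$, equation \eqref{eq:Bochner} reads
\[
q^{-2n}\Delta G_n=e_{n-1}^2(G_n-G_{n-1})+e_n^2(G_n-G_{n+1}).
\]
The right sides sum to zero. So the left side of \eqref{eq:unitary} is a scalar by (C2), and applying $h$ gives its value.
\end{proof}

The same proof gives \eqref{eq:unitary} in any ergodic action of $SO_q(3)$ on a $C^*$-algebra $A$. Let $A^\infty_n$ be the set of sums $\sum_la_l$, where $a_l$ has weight $n$ and spin $l$, and $\|a_l\|_2=O(\lambda_l^{-j})$ for every $j$. Since $[2l+1]=O(\lambda_l)$, these sums converge in $A$. By the same estimate, $A_n^\infty$ is the completion of $A^\fin_n$ in the seminorms $\|Xa\|$, where $X$ runs over the monomials in $E$ and $F$. Thus $\bigoplus_nA^\infty_n$ is a graded $*$-algebra on which $E$ and $F$ act.

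\begin{thm}\label{thm:positive}
(i) Let $B$ be a closed space form with $\kappa=1$. Then $E$ and $F$ integrate to an ergodic action of $SO_q(3)$ on $A=\bar P$ in which the torus acts freely, and $A_n^\fin\subset P_n\subset A_n^\infty$.

(ii) Conversely, for every ergodic action of $SO_q(3)$ on $A$ in which the torus acts freely, $\bigoplus_nA_n^\infty$ is the frame algebra of a closed space form with $\kappa=1$.
\end{thm}

\begin{proof}
(i) Let $P^\fin$ be the sum of the finite-dimensional graded subspaces of $P$ that are stable under $E$ and $F$. By \eqref{eq:Leibniz} it is a $*$-subalgebra. Its finite-dimensional submodules are unitary with integer weights, so $P^\fin$ is the span of the ladders. It is therefore a comodule $*$-algebra over $\OO(SO_q(3))$, with invariant state $h$, finite multiplicities and only scalar invariants.

We show that $P^\fin$ is dense in $\bar P$. The eigenfunction expansion of $b\in B$ converges in norm by (C3). For $\xi\in P_1$ expand $F\xi=\sum_{l\ge1}b_l$ into eigenfunctions, and put $\xi_l=\lambda_l^{-1}Eb_l$. The norms $\|b_l\|_2$ decay faster than any power of $\lambda_l$, so $\sum\xi_l$ converges in norm by Lemma \ref{lem:ladder}. Now $F\xi_l=b_l$, and \eqref{eq:Weitz} gives $\|F\zeta\|_2^2\ge[2]\|\zeta\|_2^2$ on $P_1$. So $\sum\xi_l$ converges to $\xi$ in $L^2$, and hence in norm because $h$ is faithful. Since $P_0$ and $P_1$ generate $P$ as a $*$-algebra, $P^\fin$ is dense.

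Thus $\bar P$ is the closure of $P^\fin$ in the GNS representation of the invariant state. The coaction is unitarily implemented there, and so extends to an ergodic action on $\bar P$ with $A^\fin=P^\fin$. The torus acts by the grading, so it acts freely. Finally $P_n\subset A_n^\infty$, because $\Cas^ja\in L^2(P_n)$ for all $j$ and all $a\in P_n$.

(ii) Let $b\in A_0^\infty$ with $0<\|b\|<1$. For a monomial $X$ of length $d$, \eqref{eq:Leibniz} gives $\|X(b^m)\|\le Cm^d\|b\|^{m-d}$ with $C$ independent of $m$. So the Neumann series for $(1-b)^{-1}$ converges in $A^\infty_0$. By freeness, $A^\infty_1A^\infty_{-1}$ and $A^\infty_{-1}A^\infty_1$ span norm dense ideals of $A_0^\infty$, and these must then contain $1$. Hence $\bigoplus A_n^\infty$ is strongly graded, and defines a space form. The invariant state satisfies (C1). The eigenvalue $\lambda_l$ has finite multiplicity $m_l$, with $m_0=1$, and infinitely many spins occur because every $A_n$ is non-zero. This gives (C2), and \eqref{eq:unitary} gives (C3).
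\end{proof}

\begin{corl}\label{cor:q1}
A closed surface with trivial centre and $\kappa>0$ has $q\ne1$.
\end{corl}

\begin{proof}
Suppose $q=1$. Every ergodic action of $SU(2)$ is induced from a projective representation $V$ of a closed subgroup $H$ \cite{Was}. So $P^\fin=(\OO(SU(2))\ox\End V)^H$, and the centre of $B$ contains the $H$-invariant polynomials on $S^2$. As $P^\fin$ is infinite-dimensional, $H$ is a proper subgroup. It is therefore not transitive on $S^2$, and the centre is non-trivial.
\end{proof}

\subsection{The graph of a positively curved surface}

\begin{prop}\label{prop:finite}
The graph $\Gamma$ of the action on $\bar P$ is finite.
\end{prop}

\begin{proof}
Choose finitely many $\xi_i\in P_1^\fin$ and $\eta_i\in P_{-1}^\fin$ with $\|1-\sum\xi_i\eta_i\|\le\frac12$. Let $X\subset P^\fin\ox V$ be a vertex, with the inner product inherited from $L^2(P)\ox V$. Let $l$ be the lowest spin occurring in $X$. By Section \ref{sec:ergodic}, the distance from the base vertex to $X$ is at most $2l$.

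Suppose $l\ge1$, and let $\zeta\in X$ be a unit highest weight vector of spin $l$. Then $E(\eta_i\zeta)=q^lE(\eta_i)\zeta$. The vector $\eta_i\zeta$ has weight $l-1$, and all its components have spin at least $l$. Hence $\|E(\eta_i\zeta)\|^2\ge(\lambda_l-\lambda_{l-1})\|\eta_i\zeta\|^2=[2l]\,\|\eta_i\zeta\|^2$, and
\[
\tfrac12\le\sum_i\|\xi_i\|\,\|\eta_i\zeta\|\le q^l[2l]^{-1/2}\sum_i\|\xi_i\|\,\|E\eta_i\|.
\]
This bounds $l$ independently of $X$. As $\Gamma$ is locally finite, it is finite.
\end{proof}

Theorem \ref{thm:B} follows from Theorems \ref{thm:DCY} and \ref{thm:positive}, Lemma \ref{lem:ladder}, Corollary \ref{cor:q1} and Proposition \ref{prop:finite}.

Write $\Gamma$ also for the adjacency matrix. For a real function $f$ on the vertices and an edge $e$ from $X$ to $Y$, we have $2f(X)f(Y)\le w(e)f(X)^2+w(\bar e)f(Y)^2$. Summing and using \eqref{eq:fair} gives
\begin{equation}\label{eq:norm}
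\|\Gamma\|\le[2].
\end{equation}
By the fusion rules, $m_l$ is the diagonal entry at the base vertex of $U_{2l}(\Gamma/2)$, where $U_k$ is the Chebyshev polynomial of the second kind. The Perron--Frobenius theorem then shows that
\begin{equation}\label{eq:growth}
m_l\asymp\rho^{2l}\ \text{ as }l\to\infty,\qquad\text{if }\|\Gamma\|=\rho+\rho^{-1}\text{ with }\rho>1.
\end{equation}
In that case $q<1$, and the spectral dimension is $2\log\rho/\log q^{-1}\in(0,2]$.

\begin{example}\label{ex:free}
Let $N\geq4$ and $J\in GL_N(\C)$ satisfy $J\bar J=-1$ and $\Tr J^*J=[2]$. The linking algebra between $SU_q(2)$ and the free orthogonal quantum group $O^+_J$ carries an ergodic action of $SU_q(2)$ \cite{BDV}. It is generated by the entries of a unitary $N\times2$ matrix whose columns have weights $\pm\frac12$, so it is strongly graded. Its integer weight part is thus the frame algebra of a closed polynomial space form with $\kappa=1$. The algebra $B$ is the higher-dimensional Podle\'s sphere of \cite{VV}, which describes the boundary of the dual of $O_J^+$. Here $\|\Gamma\|=N$, so the spectral dimension is positive, and it equals $2$ when $J$ is unitary. For related deformations of spectral triples see \cite{DeS}.
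\end{example}

\section{Non-positive curvature}

Throughout this section $q<1$.

\subsection{Flat surfaces}

\begin{prop}\label{prop:flat}
A closed space form with $q<1$ has $\kappa\ne0$.
\end{prop}

\begin{proof}
Suppose $\kappa=0$. By Proposition \ref{prop:spec}, every $\Delta_n$ has spectrum in $\{0\}\cup[\mu_1,\infty)$. Let $(v_n)$ be the ladder of $\phi_1$, so that $e_n^2=\mu_1$ for all $n$. For $\eta\in P_{-1}$, equation \eqref{eq:Leibniz} gives
\[
FE(\eta v_n)=q^2\mu_1\,\eta v_n+q^{n+2}F(\eta)Ev_n+q^nE(\eta)Fv_n+q^{2n}FE(\eta)v_n.
\]
Thus $\|(\Delta_{n-1}-q^2\mu_1)\eta v_n\|_2=O(q^n)$. Since $0<q^2\mu_1<\mu_1$, it follows that $\|\eta v_n\|_2\to0$ as $n\to\infty$. Writing $1=\sum\xi_i\eta_i$ with $\eta_i\in P_{-1}$ gives $\|v_n\|_2\to0$, which is absurd.
\end{proof}

\subsection{Negative curvature}

The state $h$ need not be a trace, so we need the following bound on right multiplication.

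\begin{lemma}\label{lem:right}
For each eigenfunction $\psi$ there is $C$ with $\|v\psi\|_2\le C\|v\|_2$ for all $n$ and all $v\in P_n$.
\end{lemma}

\begin{proof}
Let $B_\mu$ be the eigenspace containing $\psi$, and $\Pi_\mu$ the orthogonal projection onto it. We have $\Delta(b^*)=(\Delta b)^*$, and eigenfunction expansions converge in norm by (C3). So $\Pi_\mu$ commutes with the involution on $B$. Hence for $y\in B_\mu$, both $h(xy)$ and $h(\psi^*x)$ depend only on $\Pi_\mu x$. The bilinear form $h(xy)$ is non-degenerate on the finite-dimensional space $B_\mu$. So there is $\psi'\in B_\mu$ with $h(\psi^*x)=h(x\psi')$ for all $x\in B$.

The operator $S(v)=v\psi\psi'$ on $P_n$ satisfies $\langle v,Sw\rangle=\langle v\psi,w\psi\rangle$, so it is symmetric. For $\|v\|_2=1$, repeated use of the Cauchy--Schwarz inequality gives
\[
\|v\psi\|_2^2=\langle v,Sv\rangle\le\langle v,S^{2^j}v\rangle^{2^{-j}}\le\big(\|v\|^2\|\psi\psi'\|^{2^j}\big)^{2^{-j}}.
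\]
Letting $j\to\infty$ gives the claim with $C^2=\|\psi\psi'\|$.
\end{proof}

When $\kappa<0$ the ladder of a non-constant eigenfunction never stops. At high weight such ladders behave, on average, like isometries with orthogonal ranges.

\begin{prop}\label{prop:Gram}
Let $\kappa<0$, and let $(v^j_n)$ be the ladder of $\phi_j$ for $j\ge1$. Then for all $j,k\geq1$,
\[
(v_n^j)^*v^k_n+(v^j_{n+1})^*v^k_{n+1}\longrightarrow2\delta_{jk}\quad\text{in norm as }n\to\infty.
\]
\end{prop}

\begin{proof}
Put $G_n=(v_n^j)^*v_n^k\in B$, and let $e_{j,n}$ be the coefficients \eqref{eq:ladder} of the ladder of $\phi_j$. By \eqref{eq:Bochner}, $\Delta G_n=\alpha_nG_n-\beta_nG_{n-1}-\gamma_nG_{n+1}$, where
\[
\alpha_n=q^{2n}(e_{j,n}^2+e_{k,n-1}^2),\qquad\beta_n=q^{2n}e_{j,n-1}e_{k,n-1},\qquad\gamma_n=q^{2n}e_{j,n}e_{k,n}.
\]
With $c=|\kappa|/(q^{-1}-q)^2$, these coefficients converge to $c(q+q^{-1})$, $cq$ and $cq^{-1}$. Let $M=\sup_{n\ge1}(\alpha_n+\beta_n+\gamma_n)$. For an eigenvalue $\mu$, the components $g_n=\Pi_\mu G_n$ satisfy
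\begin{equation}\label{eq:rec}
(\alpha_n-\mu)g_n=\beta_ng_{n-1}+\gamma_ng_{n+1}.
\end{equation}
The sequence $(g_n)_{n\geq0}$ is bounded, by Lemma \ref{lem:right} and $\langle\psi,G_n\rangle=\langle v_n^j\psi,v_n^k\rangle$. For $\mu=0$ we have $g_n=h(G_n)=\delta_{jk}$. Two cases remain.

Suppose $\mu\ge5M$. Then \eqref{eq:rec} gives $4\|g_n\|_2\le\max(\|g_{n-1}\|_2,\|g_{n+1}\|_2)$ for $n\ge1$. If $4\|g_n\|_2>\|g_{n-1}\|_2$ for some $n\geq 1$, then the norms increase at least fourfold at each later step, contradicting boundedness. Hence $\|g_n\|_2\le4^{-n}\|g_0\|_2$. Summing over all such $\mu$ and using (C3), the part of $G_n$ in these eigenspaces has norm at most $4^{-n}C\|(1+\Delta)^sG_0\|_2$.

Suppose $0<\mu<5M$. There are finitely many such $\mu$, so it suffices to show that $g_n+g_{n+1}\to0$ in the finite-dimensional space $B_\mu$. If not, a diagonal argument gives $n_i\to\infty$ such that $g_{n_i+m}\to y_m$ for every $m\in\Z$, with $y_0+y_1\ne0$. The bounded sequence $(y_m)_{m\in\Z}$ satisfies
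\[
\big(c(q+q^{-1})-\mu\big)y_m=cq\,y_{m-1}+cq^{-1}y_{m+1}.
\]
The characteristic polynomial is real and the product of its roots is $q^2\neq1$. So a root of modulus one is real and simple, and it is not $1$ because $\mu\neq0$. Only roots of modulus one contribute to a solution that is bounded on $\Z$. Hence $y_m=(-1)^my_0$, a contradiction.
\end{proof}

\begin{thm}\label{thm:negative}
A closed space form with $q<1$ and $\kappa<0$ has no classical point, has positive spectral dimension, and is not polynomial.
\end{thm}

\begin{proof}
Consider the $2\times3$ matrix
\[
W=\begin{pmatrix}v^1_n&v^2_n&v^3_n\\v^1_{n+1}&v^2_{n+1}&v^3_{n+1}\end{pmatrix}.
\]
By Proposition \ref{prop:Gram} we can fix $n$ so that $W^*W\ge1$ in $M_3(\bar B)$. No scalar $2\times3$ matrix has this property, so $\bar P$ has no character.

Next let $\NN_m(t)$ count the eigenvalues of $\Delta_m$ in $[0,t]$. For $m\geq0$ we have $\kappa[2m+2]<0$, so Proposition \ref{prop:spec} gives $\NN_{m+1}(t)\le\NN_m(t)+\dim\ker F_{m+1}$, and this kernel is finite-dimensional. For $t\ge1$ and a column $b\in(B_{\le t})^3$, equation \eqref{eq:Leibniz} gives
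\[
\|E(Wb)\|_2^2\le Ct\|b\|_2^2\le Ct\|Wb\|_2^2,
\]
with $C>1$ independent of $t$. Since $b\mapsto Wb$ is injective, the min-max principle yields
\[
3\NN(t)\le\NN_n(Ct)+\NN_{n+1}(Ct)\le2\NN(Ct)+C'.
\]
As $\NN(t)\to\infty$, we get $\NN(Ct)\ge\frac54\NN(t)$ for large $t$. So $\NN$ grows at least like a positive power of $t$.

Finally suppose that $B$ is polynomial. Let $(v_n)$ be the ladder of $\phi_1$, let $b$ be any eigenfunction, and put $x_j=(E^j\phi_1)(F^jb)\in B$. For $j\ge1$, \eqref{eq:Leibniz} and \eqref{eq:Cas} express $\Delta x_j$ as a combination of $x_{j-1}$, $x_j$ and $x_{j+1}$, in which the last coefficient is non-zero. Choose $t\geq0$ with $x_0,x_1\in B_{\le t}$. Then every $x_j$ lies in $B_{\le t}$. Since $F^n(v_nb)$ is a combination of $x_0,\ldots,x_n$, it lies in $B_{\le t}$ for all $n\geq0$.

By \eqref{eq:Cas} we have $E^nF^n=\prod_{k=1}^n(\Cas-\kappa[k-1][k])$ on $P_n$. So $v_nb$ is annihilated by a polynomial in $\Cas$ whose roots are all at most $t$. As $\Cas$ is symmetric, this gives
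\[
\|E(v_nb)\|_2^2\le\big(t+|\kappa|[n][n+1]\big)\|v_nb\|_2^2 .
\]
Now $v_nEb=q^n\big(E(v_nb)-e_nv_{n+1}b\big)$, and $q^{2n}|\kappa|[n][n+1]\to c/q$ with $c$ as above. Hence
\[
\|v_nEb\|_2\le\big((c/q)^{1/2}+o(1)\big)\big(\|v_nb\|_2+\|v_{n+1}b\|_2\big).
\]
By Proposition \ref{prop:Gram}, $\|v_nx\|_2^2+\|v_{n+1}x\|_2^2\to2\|x\|_2^2$ for every $x\in P$. Taking upper limits gives $\|Eb\|_2^2\le(4c/q)\|b\|_2^2$. So all eigenvalues of $\Delta$ are at most $4c/q$, contrary to (C2).
\end{proof}

\textbf{Question.} Is there any closed space form with $q<1$ and $\kappa<0$?

\section{The sphere theorem}

We use two facts about a finite connected bipartite graph, possibly with multiple edges \cite[Section 1.4 and Appendix I]{GHJ}. If its norm is at most $2$, then it is a tree or a cycle of even length, where a double edge counts as a cycle of length two. If its norm exceeds $2$, then the norm is at least that of the tree $E_{10}$. This is $\tau^{1/2}+\tau^{-1/2}$, where $\tau=1.17628\ldots$ is Lehmer's number.

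\begin{proof}[Proof of Theorem \ref{thm:C}]
The first assertion follows from Proposition \ref{prop:flat} and Theorem \ref{thm:negative}. The same results show that $\kappa>0$ under each of (a), (b) and (c). Rescale so that $\kappa=1$, and let $\Gamma$ be the finite bipartite graph of the action on $\bar P$.

We claim that $\|\Gamma\|\le2$. In case (a), let $\chi$ be a character of $\bar P$. The linear map $\phi\mapsto(\chi(E^n\phi),\chi(F^n\phi))_{0\le n\le l}$ on the $\lambda_l$-eigenspace has rank at most $2l+1$, and it is injective by \eqref{eq:unitary}. So $m_l\le2l+1$, and the claim follows from \eqref{eq:growth}. In case (b) it follows from \eqref{eq:growth} directly. In case (c), \eqref{eq:norm} gives $\|\Gamma\|\le q+q^{-1}<\tau^{1/2}+\tau^{-1/2}$, so again $\|\Gamma\|\le2$.

Suppose $\Gamma$ is a tree. Then there is a positive function $f$ on the vertices with $w(e)=f(Y)/f(X)$ for each edge $e$ from $X$ to $Y$. By \eqref{eq:fair} we have $\Gamma f=[2]f$, which is impossible since $[2]>2$.

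So $\Gamma$ is a cycle of length $2k$. Let $w_j$ be the weights of its edges in one direction. Then \eqref{eq:fair} reads $w_j=[2]-1/w_{j-1}$. This M\"obius map is hyperbolic, and its only periodic points are the fixed points $q^{\pm1}$. Thus the weighted graph is unique up to isomorphism, and its automorphisms are transitive on vertices. The algebra of functions on $\Z_{2k}\backslash SU_q(2)$ has the cycle of length $2k$ as its graph, because its irreducible equivariant modules are indexed by the characters of $\Z_{2k}$. By Theorem \ref{thm:DCY} it is isomorphic to $\bar P$.

Hence $P^\fin$ is spanned by the matrix elements $t^l_{mn}$ of $SU_q(2)$ with $m\in k\Z$, where $t^l_{mn}$ has weight $n$. The counit gives a character of $\bar P$ with $t^l_{mn}\mapsto\delta_{mn}$. If $k>1$ this character vanishes on $P_1$, which contradicts $1\in P_1P_{-1}$. Therefore $k=1$ and $P^\fin=\OO(SO_q(3))$, with $E=\partial_e$ and $F=\partial_f$.

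By Theorem \ref{thm:positive}, $B$ lies between $\OO(S^2_q)$ and its smooth completion. The calculus, volume form and connection are given by \eqref{eq:wedge}, \eqref{eq:d} and \eqref{eq:nabla}, and so are the standard ones.
\end{proof}

Conversely, $S^2_q$ has the counit as a classical point, and it has spectral dimension zero because $m_l=2l+1$. So (a) and (b) each characterise it. Since $\tau^{-1/2}=0.92202\ldots$, condition (c) covers $0.923\le q<1$. Example \ref{ex:free} shows that some restriction on $q$ is needed in (c).

\end{document}
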